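\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in,nohead]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the $2\sqrt{2}$ bound for block partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each of the sets $X_1,\ldots,X_{n-1}\subseteq\R^d$ meets all open balls of radius~1.
Cs\'oka proved that any two points $p_0,p_n\in\R^d$ can be joined through points $p_i\in X_i$ in such a way that the $n$ steps $p_i-p_{i-1}$ lie in a common ball of radius $\sqrt{2}$.
We give a short proof of this theorem.
It consists of Brouwer's theorem, applied directly to the vector of expected rounding errors, and one variance computation.
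\end{abstract}

\section{Introduction}

To partition a finite sequence into blocks is to cut it into runs of consecutive terms, where empty runs are allowed.
B\'ar\'any and Grinberg \cite{BG15} proved that for every $n$, a sequence with terms in $[0,1]$ can be cut into $n$ blocks whose sums differ from each other by at most~1.
Choosing the cuts amounts to choosing a walk on the set of partial sums, and B\'ar\'any, Cs\'oka, K\'arolyi and T\'oth \cite{BCKT18} carried this form of the question over to the Euclidean space $\R^d$.

Call a subset of $\R^d$ \emph{1-dense} if the open unit balls centered at its points cover $\R^d$.
The \emph{discrepancy} of a walk $(p_0,\ldots,p_n)$ is the diameter of its set of steps $\{p_i-p_{i-1}: 1\leq i\leq n\}$.
The problem is to estimate
$$D_d=\sup_{\substack{n\geq 1,\ t\in\R^d\\ X_1,\ldots,X_{n-1}\text{ 1-dense}}}\ \ \inf_{\substack{p_0=0,\ p_n=t\\ p_i\in X_i\ (0<i<n)}}\ \ \max_{1\leq i,j\leq n}\big\|(p_i-p_{i-1})-(p_j-p_{j-1})\big\|.$$
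If the steps are measured instead by the diameter of the smallest ball containing them, we get a constant $D_d'\geq D_d$.
It is shown in \cite{BCKT18} that $D_1=2$ and $2<D_d\leq 4$ for $d\geq 2$, and a construction giving $D_2\geq 1+\sqrt{2}$ is outlined there.
Cs\'oka \cite{Cs25} improved the upper bound to $2\sqrt{2}$.
Our purpose is to give a simpler proof of his theorem, which we state with the strict inequality that the argument provides.

\begin{Theorem}\label{thm:main}
Let $d$ and $n$ be positive integers, let $t\in\R^d$, and let $X_1,\ldots,X_{n-1}\subseteq\R^d$ be 1-dense.
Put $p_0=0$ and $p_n=t$.
Then one can choose $s\in\R^d$ and $p_1\in X_1,\ldots,p_{n-1}\in X_{n-1}$ so that
$$\|p_i-p_{i-1}-s\|<\sqrt{2}\qquad(1\leq i\leq n).$$
Consequently, $D_d\leq D_d'\leq 2\sqrt{2}$.
\end{Theorem}

The other two forms of the result in \cite{Cs25} are the special cases $X_1=\cdots=X_{n-1}$ and $t=0$.

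The proof in \cite{Cs25} takes $s$ as the unknown.
It composes $n$ weighted centroid maps, extends the composite over an annulus, and finds a zero of the extension by a no-retraction argument.
The walk is then recovered by an induction on reachable points, based on a lemma about neighborhoods of polytopes that is proved by projecting to a face.

From \cite{Cs25} we keep the centroid weights, and the plan of solving an averaged problem by Brouwer's theorem and then rounding.
We change two things.
First, our unknowns are the $n-1$ expected rounding errors.
Then $s$ and the points to be rounded are given by explicit affine formulas, both endpoint conditions hold identically, and what remains is a self-map of a product of unit balls.
This removes the composition, the extension, the boundary estimate and the no-retraction lemma.
Second, we round greedily and bound each step by a second moment.
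This removes the geometry of polytopes and the reachability claim.

Both tools are classical.
The combination of a finite subcover, a partition of unity and Brouwer's theorem is used, for example, by Browder \cite{Bro68}.
Rounding convex combinations by means of the variance appears in Cassels' proof of the Shapley--Folkman--Starr theorem \cite{Cas75}, and Starr \cite{St81} rounds one set at a time in the same context.

\section{Proof of the main result}

The only result we quote is Brouwer's fixed point theorem \cite{Brouwer1912}: every continuous map of a nonempty compact convex subset of a Euclidean space into itself has a fixed point.
All random vectors below have finitely many values, and by a \emph{value} we mean one taken with positive probability.

\begin{Lemma}\label{lem:var}
For a random vector $\xi$ in $\R^d$ and any $c,y\in\R^d$,
$$\E\|\xi-y\|^2\leq\E\|\xi-c\|^2+\|\E\xi-y\|^2.$$
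\end{Lemma}
\begin{proof}
Expanding the squares shows that the right side minus the left side is $\|\E\xi-c\|^2$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
For $n=1$ take $s=t$.
Let $n\geq 2$, and let $K$ be the product of $n-1$ copies of the closed unit ball about the origin of $\R^d$.
For $e=(e_1,\ldots,e_{n-1})\in K$ put
$$s=\frac{t+e_1+\cdots+e_{n-1}}{n},\qquad c_i=is-(e_1+\cdots+e_i)\quad(0\leq i\leq n-1).$$
Thus $c_0=0$ and $c_{n-1}+s=t$ for every $e$.

Let $1\leq i\leq n-1$.
As $e$ ranges over $K$, the point $c_i$ ranges over a compact set.
By 1-density, this set is covered by the open unit balls centered at the points of some finite $Y_i\subseteq X_i$.
Let $\xi_i$ be a random element of $Y_i$ that equals $x$ with probability proportional to $\max\big(0,\,1-\|x-c_i\|\big)$.
These weights have a positive sum, so the probabilities depend continuously on $e$, and every value $x$ of $\xi_i$ satisfies $\|x-c_i\|<1$.
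Hence
$$e\mapsto(\E\xi_1-c_1,\ \ldots,\ \E\xi_{n-1}-c_{n-1})$$
is a continuous map of $K$ into itself.
From now on, let $e$ be a fixed point of this map, so that
$$\E\xi_i=c_i+e_i=c_{i-1}+s\qquad(1\leq i\leq n-1).$$

Start at $p_0=0=c_0$, and for $i=1,\ldots,n-1$ let $p_i\in X_i$ be a value of $\xi_i$ nearest to $p_{i-1}+s$.
Then $\|p_i-c_i\|<1$ for all $0\leq i\leq n-1$.
For $1\leq i\leq n-1$, Lemma~\ref{lem:var} with $c=c_i$ and $y=p_{i-1}+s$ gives
$$\|p_i-p_{i-1}-s\|^2\leq\E\|\xi_i-p_{i-1}-s\|^2\leq\E\|\xi_i-c_i\|^2+\|c_{i-1}-p_{i-1}\|^2<2.$$
The last step satisfies $\|t-p_{n-1}-s\|=\|c_{n-1}-p_{n-1}\|<1$.
\qed
\bigskip

When $d=1$, the same walk gives the sharp bound $D_1'\leq 2$ of \cite{BG15,BCKT18}.
To see this, let $1\leq i\leq n-1$ and $y=p_{i-1}+s$.
The smallest and the largest value of $\xi_i$ are less than 2 apart, so if $y$ lies between them, then $|p_i-y|<1$.
Otherwise $p_i$ lies between $y$ and $\E\xi_i$, and therefore $|p_i-y|\leq|\E\xi_i-y|=|c_{i-1}-p_{i-1}|<1$.
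So all $n$ steps belong to the interval $(s-1,s+1)$.

\end{document}
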